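\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\bm{u}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vv}{\bm{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
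\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Maximum entropy principle and Onsager regularity\\ for the Euler system of gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl, Luk\'a\v cov\'a-Medvi\v dov\'a and Yu proved that a measure-valued solution of the Euler system that is maximal in the sense of Dafermos is a weak solution. We show that maximality also forces regularity: at almost every time, and along a sequence of scales, the velocity obeys an estimate with Onsager's exponent $1/3$. The exponent is sharp, since every vacuum-free weak solution with a larger H\"older exponent is maximal. At the exponent $1/3$ such a solution can be maximal only if it produces no entropy, and no maximal solution contains a shock front.
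\end{abstract}

{\small\noindent{\bf 2020 Mathematics Subject Classification:} 35Q31 (primary); 35B65, 35D30, 35L67 (secondary)

\tableofcontents}

\section{Introduction}

We ask which solutions of the Euler system pass the entropy rate criterion of Dafermos \cite{Daf} in the class of dissipative measure-valued (DMV) solutions. By \cite[Theorem 3.2]{FLY}, they are all weak solutions. We prove that the criterion imposes a regularity condition, with the same threshold as in Onsager's theory of anomalous dissipation. The proofs rest on three observations:
\begin{enumerate}
\item An energy defect can act as a stress at the point of strongest compression. If the velocity is irregular, this stress produces a larger defect.
\item A solution that produces entropy can postpone the production. The resulting defect can be lent to an auxiliary solution and repaid later.
\item Above Onsager's threshold, the relative energy leaves no competitor time to produce entropy at a positive rate.
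\end{enumerate}

\subsection{Euler system of gas dynamics}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded smooth domain with outer normal $\vn$. The state variables are $U=(\vr,\vm,S)=(\vr,\vr\vu,\vr s)$. The pressure, temperature and energy are those of a polytropic gas,
\[
p=\vr\vt=\vr^\gamma e^{s/c_v},\qquad E=\tfrac12\vr|\vu|^2+c_vp,\qquad c_v=\frac1{\gamma-1},\quad\gamma>1.
\]
As in \cite{FLY}, a \emph{weak solution} in $(0,T)\times\Omega$ with data $U_0$ satisfies, in the sense of distributions,
\begin{gather}
\partial_t\vr+\Div\vm=0,\qquad \partial_t\vm+\Div(\vr\vu\otimes\vu)+\Grad p=0,\qquad \vm\cdot\vn|_{\partial\Omega}=0,\label{E1}\\
\partial_tS+\Div(S\vu)=\sigma\ge0,\qquad \intO{E(U(t))}=\intO{E(U_0)}\ \mbox{ for a.a. }t.\label{E2}
\end{gather}
The measure $\sigma$ is the entropy production. The local energy balance
\begin{equation}\label{E3}
\partial_tE+\Div\big((E+p)\vu\big)=0
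\end{equation}
is assumed only where stated.

\subsection{Dafermos' admissibility criterion}

Let $\cS(U)=\intO{S}$ be the total entropy, and let $\D^+/\D t$ be the upper right Dini derivative. We write $U\prec_{\rm D}V$ if there is $\tau\ge0$ such that
\begin{equation}\label{order}
U(t)=V(t)\ \mbox{ for }t\le\tau,\qquad \frac{\D^+}{\D t}\cS(V(\tau))>\frac{\D^+}{\D t}\cS(U(\tau)).
\end{equation}

The criterion has mostly been tested on special solutions. Hsiao \cite{Hsiao} studied one-dimensional wave fans. For the barotropic system, Feireisl \cite{Fei14} showed that it rejects solutions obtained by convex integration. Chiodaroli and Kreml \cite{CK} and Markfelder \cite{Mar} showed that it may also reject the self-similar solution of a Riemann problem; see Gimperlein \cite{Gim} for contact discontinuities. Such a Riemann problem for the full system was found by Chiodaroli, Feireisl, Kreml and Markfelder \cite{CFKM}. The closest result for general data is the theorem of \cite{FLY} quoted above; see also the survey \cite{Fei26}. Its proof converts an energy defect into entropy and restarts the solution. We use this device throughout.

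\subsection{Maximal solutions and Onsager's exponent}

Theorem \ref{T1} adds a fractional regularity estimate to the conclusion of \cite[Theorem 3.2]{FLY}, for all finite energy data with entropy bounded below. Theorem \ref{T2} shows that entropy production forces the velocity strictly above this regularity, and it excludes shocks. Theorem \ref{T3} is a converse. For vacuum-free weak solutions in $C^\alpha([0,T]\times\Ov\Omega)$ and any $\gamma>1$, the results give the following picture:
\begin{itemize}
\item if $\alpha>1/3$, the solution is maximal;
\item if $\alpha=1/3$, it can be maximal only if $\sigma=0$;
\item if $\alpha<1/3$, even a stationary solution with $\sigma=0$ may fail to be maximal.
\end{itemize}

Several of our tools are classical. The commutator estimate is due to Constantin, E and Titi \cite{CET}; see Drivas and Eyink \cite{DE} for gas dynamics. For the relative energy method see \cite{DafB,BF}, and for its use with a mollified reference solution see \cite{FGJ}. For incompressible flows, a converse to the relative energy inequality, with bounds on the time that admissible solutions need to separate, was obtained in \cite{Conv}.

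\subsection{Computable solutions}

The paper \cite{FLY} closes with a conjecture in two parts. The first says that a weak solution obtained as the limit of a numerical scheme is maximal among computable solutions. The second says that no maximal solution exists if the scheme oscillates. Theorem \ref{T4} shows that, for $\gamma\le1+2/d$, both parts fail in the class of consistent approximations used there.

Section \ref{d} introduces DMV solutions. The results are stated in Sections \ref{M} and \ref{ca} and proved in Sections \ref{P1}--\ref{P4}. Section \ref{C} lists what remains open.

\section{Dissipative measure-valued (DMV) solutions}\label{d}

For $\underline s\in\R$ put
\[
\cO=\{\vr>0,\ S\ge\underline s\vr\}\cup\{0\},\qquad \mathbb T=\vr\vu\otimes\vu+p\I,\qquad F(U)=(\vm,\mathbb T,S\vu).
\]
The functions $E$ and $F$ are set to zero at the origin, and $E=\infty$ outside $\cO$. Then $E$ is lower semicontinuous, and on $\cO$ it is strictly convex and increasing in $S$. Moreover,
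\begin{equation}\label{growth}
\vr^\gamma+|S|^\gamma+(|\vm|+|S\vu|)^{\frac{2\gamma}{\gamma+1}}\le CE,\qquad r\tr\mathbb T\le E,\quad\mbox{where }r=\min\Big\{\frac12,\frac{c_v}d\Big\}.
\end{equation}
A \emph{state} is a measurable map $V:\Omega\to\cO$ with $\cE(V)=\intO{E(V)}<\infty$. The data $U_0\not\equiv0$ form a state. We write
\[
\cE_0=\cE(U_0),\qquad D(V)=\cE_0-\cE(V),
\]
and call $D(V)$ the energy defect.

\subsection{Flows and DMV solutions}

It is convenient to separate the balance laws from the constraints on the energy.

\begin{Definition}[\bf Flow]
A \emph{flow} on $(t_0,t_1)$ starting from a state $V_0$ consists of a parametrized probability measure $\cV_{t,x}$ on $\cO$ with $\langle\cV;E\rangle\in L^\infty(t_0,t_1;L^1(\Omega))$, and of $\fC\in L^\infty_{\rm weak-(*)}(t_0,t_1;\mathcal M(\Ov\Omega;\R^{d\times d}_{\rm sym}))$, such that
\begin{equation}\label{weak}
\int_{t_0}^{t_1}\bigg[\intO{\big(V\cdot\partial_tW+\langle\cV;F\rangle:\Grad W\big)}+\int_{\Ov\Omega}\Grad\vw:\D\fC\bigg]\dt\le-\intO{V_0\cdot W(t_0)}
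\end{equation}
for all $W=(\psi,\vw,\theta)\in C^1_c([t_0,t_1)\times\Ov\Omega)$ with $\vw\cdot\vn|_{\partial\Omega}=0$ and $\theta\ge0$. Here $V$ is the expected value of $\cV$, and we use the same letter for the flow. The \emph{energy} of the flow is
\[
\fe(t)=\intO{\langle\cV_{t,x};E\rangle}+r\tr\fC(t)(\Ov\Omega).
\]
\end{Definition}

\begin{Definition}[\bf DMV solution]
A \emph{DMV solution} is a flow on $(0,T)$, for some $\underline s\in\R$, that starts from $U_0$ and satisfies $\fC\ge0$ and $\fe\le\cE_0$.
\end{Definition}

\begin{Remark}
This is \cite[Definition 2.1]{FLY} with two conventions. First, we include the minimum entropy principle, which appears there in Proposition 2.2 and Remark 2.3. It only reduces the set of competitors, so our necessary conditions also hold for a solution that obeys it and is maximal in the unrestricted class. Second, the constant $r$ printed in \cite{FLY} equals $1/2$. Ours is the same in the physical range $\gamma\le1+2/d$. For larger $\gamma$ we use the value in \eqref{growth}, which makes the class closed under weak limits.
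\end{Remark}

When a solution $U$ is given, we fix $\underline s$ so that $U$ is a DMV solution with the constant $\underline s+1$. All flows constructed from it have the constant $\underline s$.

\subsection{Basic properties}

The following facts are standard, see \cite{BFH,FLMS,FLY}.
\begin{itemize}
\item {\bf Instantaneous values.} We take $V(t)$ weakly left continuous, with $V(t_0)=V_0$. It is a state for every $t\in[t_0,t_1]$. The components $\vr$ and $\vm$ are weakly continuous, $S(t)\le S(t+)$, and $\cS(V(t))$ is non-decreasing. If $\fC\ge0$, then $\cE(V(t))\le\|\fe\|_{L^\infty}$ for $t>t_0$.
\item {\bf Convexity and concatenation.} Both \eqref{weak} and $\fe$ are linear in $(\cV,\fC)$. A flow may be stopped at any time $t$ and continued by a flow starting from a state $(\vr(t),\vm(t),S')$ with $S'\ge S(t)$.
\item {\bf Free flows.} From each state $V_0$ there starts a flow with $\fC\ge0$ and $\fe\le\cE(V_0)$. We call it a \emph{free flow}. This is \cite[Proposition 3.8]{BFH}, and it is also the case $a=\pi=0$ of Lemma \ref{Lvisc} below.
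\item {\bf Heating.} If $D(V)\ge0$, we may add the constant $c_v\log(1+D(V)/\cE_0)$ to $s$. The new state $V'$ satisfies
\begin{equation}\label{heat}
\cE(V')\le\cE_0,\qquad\cS(V')\ge\cS(V)+\kappa D(V),\qquad\kappa=\frac{c_v}{2\cE_0}\intO{\vr}.
\end{equation}
By conservation of mass, $\kappa>0$ depends only on the data.
\end{itemize}

\begin{Lemma}[\bf Compactness]\label{Lcomp}
Let $V^n$ be flows on $(t_0,t_1)$ with $V^n_0\to V_0$ in $L^1$, $\fC^n\ge-\pi_n\I$ and $\fe_n\le\Ov\fe+o(1)$. Assume $\Ov\fe\in L^\infty$ and $\pi_n\to\pi$ in $L^\infty(t_0,t_1;L^1(\Omega))$.

Then there is a flow $V$ starting from $V_0$, with $\fC\ge-\pi\I$ and $\fe\le\Ov\fe$, such that along a subsequence $\cS(V^n(t))\to\cS(V(t))$ for a.a.\ $t$, and
\begin{equation}\label{lsc}
\cE\big(\lambda V(t)+(1-\lambda)Z\big)\le\liminf_{n\to\infty}\cE\big(\lambda V^n(t_n)+(1-\lambda)Z\big)
\end{equation}
whenever $t_n\to t$, $\lambda\in[0,1]$ and $Z$ is a state.
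\end{Lemma}

\begin{proof}
The quantities $\langle\cV^n;E\rangle$ and $\fC^n+\pi_n\I$ are non-negative, so their masses are bounded. Let $\cV$ be a limit Young measure. By \eqref{growth}, $V^n$ and the entropy fluxes converge weakly to the corresponding moments of $\cV$. Put $\fC=\lim(\langle\cV^n;\mathbb T\rangle+\fC^n)-\langle\cV;\mathbb T\rangle$. The functions $\xi\cdot\mathbb T\xi$ and $E-r\tr\mathbb T$ are non-negative and lower semicontinuous on $\cO$. This gives the bounds on $\fC$ and $\fe$.

The fluxes are bounded in the space of measures, uniformly in time. Hence $\vr^n$ and $\vm^n$ converge weakly, uniformly in $t$. For smooth $\theta\ge0$, the functions $\intO{S^n(t)\theta}+C(\theta)t$ are non-decreasing. Thus the total entropies converge a.e., and each weak limit point of $S^n(t_n)$ is at least $S(t)$. Convexity of $E$ and its monotonicity in $S$ now give \eqref{lsc}.
\end{proof}

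The proof is unchanged if the momentum equation of $V^n$ contains an extra term $\partial_t\bm k_n$ with $\sup_t\|\bm k_n\|_{L^2}\to0$, and holds only for test fields in an increasing sequence of spaces with $C^1$-dense union.

\section{Main results on regularity of maximal DMV solutions}\label{M}

\begin{Definition}[\bf Maximal DMV solution]
A DMV solution $U$ is \emph{maximal} if there is no DMV solution $V$ with $U\prec_{\rm D}V$. The relation \eqref{order} is applied to the expected values.
\end{Definition}

We measure regularity by the distance to fields with a one-sided Lipschitz bound. Let $\cW=\{\vw\in C^1(\Ov\Omega;\R^d)\mid\vw\cdot\vn|_{\partial\Omega}=0\}$. For $\vw\in\cW$, a state $V$ and $b>0$, put
\begin{gather*}
\mu(\vw)=\max_{x\in\Ov\Omega,\ |\xi|=1}\big(-\xi\cdot\Grad\vw(x)\xi\big),\qquad
\Delta(V,\vw)=\intO{\min\{\vr|\vu-\vw|^2,p\}},\\
K(V,b)=\inf_{\vw\in\cW}\big\{\Delta(V,\vw)+b\,\mu(\vw)\big\}.
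\end{gather*}
We have $d\mu(\vw)+\Div\vw\ge0$, and so $\mu(\vw)\ge0$. The infimum may be taken over a fixed countable set, which settles questions of measurability in time. A state or solution is \emph{non-degenerate} in a set if $\vr$, $1/\vr$, $\vu$ and $s$ are bounded there. For a ball $B$ we write
\[
\omega_B(\vu,\ell)=\sup_{|\xi|\le\ell}\int_B|\vu(x+\xi)-\vu(x)|\dx.
\]

\begin{mdframed}
\begin{Theorem}[\bf Onsager regularity of maximal DMV solutions]\label{T1}
Let $U$ be a maximal DMV solution. Then $U$ is a weak solution, and
\begin{equation}\label{ons}
\liminf_{h\to0}\frac{K(U(t),h^2)}h<\infty\quad\mbox{for a.a. }t\in(0,T).
\end{equation}
At these times, $\liminf_{\ell\to0}\ell^{-1/3}\omega_B(\vu(t),\ell)<\infty$ for every ball $B$ such that $U(t)$ is non-degenerate in $3B\subset\Omega$.
\end{Theorem}
\end{mdframed}

\begin{Definition}[\bf Shock front]\label{Dshock}
A weak solution \emph{contains a shock front} if the following holds near some point of $(0,T)\times\Omega$, in suitable orthonormal coordinates $x=(x_1,x')$. The point lies on a $C^2$ hypersurface $y\equiv x_1-\phi(t,x')=0$. The solution is continuous up to this hypersurface from both sides $\pm y>0$. At the given point,
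\[
\nabla_{x'}\phi=0,\qquad\vr^\pm>0,\qquad u_1^->u_1^+>\partial_t\phi,\qquad s^+>s^-.
\]
\end{Definition}

Every classical gas dynamic shock is of this form. Nothing is assumed away from the given point. For an open set $Q\subset(0,T)\times\Omega$, let $G_Q$ be the set of times at which $t\mapsto\sigma\big(Q\cap((0,t)\times\Omega)\big)$ has a positive derivative.

\begin{mdframed}
\begin{Theorem}[\bf Entropy production of maximal DMV solutions]\label{T2}
Let $U$ be a maximal DMV solution.
\begin{itemize}
\item[\rm(a)] Let $U$ be non-degenerate in an open set $Q$. If $\gamma\ge1+2/d$, assume also that $U$ is continuous in $Q$. Then $K(U(\cdot),h^2)/h\to0$ in measure on $G_Q$ as $h\to0$.
\item[\rm(b)] If the hypotheses of {\rm(a)} hold with $Q=(0,T)\times\Omega$, and $U\in L^3(0,T;B^{1/3}_{q,\infty}(\Omega))$ for some $q>3$, then $\sigma=0$.
\item[\rm(c)] Let $\gamma<1+2/d$. If $U$ is non-degenerate, has bounded variation and satisfies \eqref{E3} in an open set $Q$, then $\sigma(Q)=0$.
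\item[\rm(d)] For any $\gamma>1$, $U$ contains no shock front.
\end{itemize}
\end{Theorem}
\end{mdframed}

The exponent $1/3$ cannot be improved.

\begin{mdframed}
\begin{Theorem}[\bf Maximality above Onsager's exponent]\label{T3}
Let $U\in C([0,T]\times\Ov\Omega)$ be a weak solution with $\vr>0$ such that, uniformly in $t$, $x$ and $y$,
\[
|U(t,x)-U(t,y)|=o(|x-y|^{1/3})\quad\mbox{as }|x-y|\to0.
\]
Then $U$ is a maximal DMV solution.

If $\Omega$ is the unit ball and $0<\alpha<1$, there is a stationary weak solution $U^\alpha\in C^\alpha(\Ov\Omega)$ with $\vr=1$, $\sigma=0$ and $\omega_B(\vu,\ell)\ge c\ell^\alpha$ for some ball $B$ and all small $\ell$. It is maximal if $\alpha>1/3$, and it is not maximal if $\alpha<1/3$.
\end{Theorem}
\end{mdframed}

\section{Consistent approximations, main result on computable solutions}\label{ca}

We restate the definitions of \cite[Section 4]{FLY} in our notation.

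\begin{Definition}[\bf Consistent approximation]
A family $U_\ep:(0,T)\times\Omega\to\cO$, for some $\underline s$, is a \emph{consistent approximation} if $\cE(U_\ep(t))\le\cE_0+o(1)$ uniformly for a.a.\ $t$, and
\[
\frac{\D}{\D t}\intO{U_\ep\cdot W}\ge\intO{F(U_\ep):\Grad W}+e_\ep[W],\qquad U_\ep(0-)=U_0,
\]
for every $W=(\psi,\vw,\theta)\in C^\infty(\Ov\Omega)$ with $\vw\in\cW$ and $\theta\ge0$. Equality is required if $\theta=0$. The errors $e_\ep[W]$ are measures on $[0,T]$ that tend to zero in total variation.
\end{Definition}

Along a subsequence, a consistent approximation generates a DMV solution \cite[Section 4]{FLY}. Such a solution is called \emph{computable}. The approximation is \emph{oscillatory} if the generated Young measure is not a Dirac mass or if $\fC\ne0$. A solution is \emph{maximal computable} if no computable solution dominates it in the sense of $\prec_{\rm D}$.

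\begin{mdframed}
\begin{Theorem}[\bf Computable solutions]\label{T4}
Let $\gamma\le1+2/d$. Every DMV solution has the same expected values as a computable one. Hence a DMV solution is maximal computable if and only if it is maximal. Moreover:
\begin{itemize}
\item[\rm(a)] If a consistent approximation converges to a weak solution containing a shock front, the limit is not maximal computable.
\item[\rm(b)] For $1/3<\alpha<1$, the data $U^\alpha$ admit both a maximal solution and an oscillatory consistent approximation.
\end{itemize}
\end{Theorem}
\end{mdframed}

Solutions with shock fronts exist locally in time \cite{Majda}, and each is a consistent approximation of itself. Part (a) applies to every consistent scheme. The approximation in (b) is built for the purpose, and we make no claim about any standard scheme.

\section{Proof of Theorem \ref{T1}}\label{P1}

\subsection{Dissipation driven by the concentration measure}

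For two states put $\cG(V,Z)=\frac12\cE(V)+\frac12\cE(Z)-\cE(\frac{V+Z}2)$. If both energies are at most $\cE_0$, then $\cG(V,Z)\le D(\frac{V+Z}2)$.

\begin{Lemma}\label{Ltri}
There is $C_1=C_1(\gamma)$ such that $\Delta(V,\vw)\le4\Delta(Z,\vw)+C_1\cG(V,Z)$.
\end{Lemma}

\begin{proof}
We argue pointwise, mark the values of $Z$ by a prime, and assume $\vr>0$. The integrand of $\cG$ is $g_1+c_vg_2$, where
\[
g_1=\frac{\vr\vr'|\vu-\vu'|^2}{4(\vr+\vr')},\qquad g_2=\frac{p+p'}2-p\Big(\frac{\vr+\vr'}2,\frac{S+S'}2\Big).
\]
If $\vr'\ge\vr/2$ and $p'\ge p/2$, the claim follows from $\vr|\vu-\vw|^2\le24g_1+4\vr'|\vu'-\vw|^2$.

Otherwise we show that $g_2\ge cp$. The linear maps $(\vr,S)\mapsto a(\vr,S+k\vr)$ multiply $p$ by a constant, so we may assume $(\vr,S)=(1,0)$. As a function of $(\vr',S')$, $g_2$ is non-decreasing along rays from $(1,0)$. By strict convexity, it is bounded below on a small circle around that point. Inside this circle $\vr'\ge1/2$ and $p'\ge1/2$.
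\end{proof}

Given bounded functions $a(t)\ge0$ and $\pi(t,x)\ge0$, define
\[
\cD_t[a,\pi](\vw)=a(t)\mu(\vw)+\intO{\pi(t,x)\big(d\mu(\vw)+\Div\vw\big)}\ \ge0.
\]

\begin{Lemma}[\bf Dissipating flows]\label{Lvisc}
Let $I=(t_0,t_0+h)$ and $\cE(V_0)\le\cE_0$. There is a flow $V$ on $I$ starting from $V_0$, with $\fC\ge-\pi\I$ and $\fe\le\cE(V_0)+a$, such that
\begin{equation}\label{visc}
\frac1h\int_I\inf_{\vw\in\cW}\Big\{\Delta(Z(t),\vw)+h\cD_t[a,\pi](\vw)\Big\}\dt\le C_0\sup_{t\in\Ov I}D\Big(\frac{Z(t)+V(t)}2\Big)
\end{equation}
for every flow $Z$ with $\cE(Z(t))\le\cE_0$ on $\Ov I$. Here $C_0=C_1+2$.
\end{Lemma}

\begin{proof}
{\bf Step 1: Approximate data and stress.} Mollify the zero extension of $V_0$, take a convex combination with $(1,0,\underline s)$, and cut off the momentum near $\partial\Omega$. This gives smooth states $V_0^n\to V_0$ in $L^1$ with positive density, compactly supported velocity $\vu_0^n$, and $\cE(V_0^n)\le\cE(V_0)+o(1)$. Choose increasing finite-dimensional spaces $X_n\subset\cW\cap C^\infty(\Ov\Omega)$ with dense union and $\vu^n_0\in X_n$. Choose $\ep_n>0$ with $\ep_n(1+\|\vu^n_0\|_{L^2}^2)\to0$.

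There is a smooth map $\vw\mapsto\mathfrak R_n[\vw]$ from $X_n$ to the positive semi-definite measures of total trace one such that
\begin{equation}\label{R}
\int_{\Ov\Omega}\Grad\vw:\D\mathfrak R_n[\vw]<-\mu(\vw)+\frac1n.
\end{equation}
Indeed, a measure $\xi\otimes\xi\,\delta_x$ realizing $\mu(\vw)$ satisfies \eqref{R} in a neighbourhood of $\vw$. These measures can be combined by a partition of unity on $X_n$.

{\bf Step 2: Galerkin system.} Put $b=a+d\intO{\pi}$ and $\fC^n=b\,\mathfrak R_n[\vu]-\pi\I$. The total trace of $\fC^n$ is $a$. We seek $\vu(t)\in X_n$, $\vr$ and $s$ with data $V_0^n$ such that
\begin{gather*}
\partial_t\vr+\Div(\vr\vu)=0,\qquad\partial_ts+\vu\cdot\Grad s=0,\\
\frac{\D}{\D t}\intO{(\vr+\ep_n)\vu\cdot\vw}=\intO{\mathbb T:\Grad\vw}+\int_{\Ov\Omega}\Grad\vw:\D\fC^n\quad\mbox{for all }\vw\in X_n.
\end{gather*}
The first two equations are solved by characteristics, which preserves $\vr>0$ and $s\ge\underline s$. Their solutions depend on $\vu$ in a locally Lipschitz way. The contraction principle then gives a local solution $V^n$ with velocity $\vu_n$, as in \cite[Chapter 7]{FeiB}. Testing with $\vu_n$ and using \eqref{R}, we get
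\begin{equation}\label{en}
\frac{\D}{\D t}\Big(\cE(V^n)+\frac{\ep_n}2\|\vu_n\|^2_{L^2}\Big)\le-\cD_t[a,\pi](\vu_n)+\frac bn.
\end{equation}
Thus $\vu_n$ stays bounded in $X_n$, and the solution exists on $\Ov I$. Moreover, $\cE(V^n(t))\le\cE(V_0)+o(1)$ and $\sup_t\|\ep_n\vu_n\|_{L^2}\to0$.

{\bf Step 3: Limit.} Lemma \ref{Lcomp} gives a flow $V$ with the stated bounds on $\fC$ and $\fe$. Since $\Delta(V^n,\vu_n)=0$, Lemma \ref{Ltri} and \eqref{en} bound the left side of \eqref{visc} by
\[
\frac{C_1}h\int_ID\Big(\frac{Z+V^n}2\Big)\dt+D\big(V^n(t_0+h)\big)+o(1).
\]
We pass to the limit by \eqref{lsc} and Fatou's lemma. Finally, $D(V)\le2D(\frac{Z+V}2)$, because $D$ is concave and $D(Z)\ge0$.
\end{proof}

\subsection{Growth of the energy defect}

Fix a DMV solution $U$ and a time $\tau$, and write $I_h=(\tau+h,\tau+2h)$. For $\delta\ge0$, a \emph{$\delta$-continuation} is a flow starting from $U(\tau)$ at time $\tau$ such that $\fe\le\cE_0+\delta$ and $\fC\ge-\pi\I$, for some $\pi\ge0$ with $\intO{\pi(t)}\le\delta$. Put
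\[
\Phi_\delta(h)=\sup\big\{D(V(t))\ \big|\ V\mbox{ is a $\delta$-continuation on }(\tau,\tau+h),\ \tau\le t\le\tau+h\big\}.
\]
By Lemma \ref{Lcomp},
\begin{equation}\label{usc}
\Phi_\delta(h)\to\Phi_0(h)\quad\mbox{as }\delta\to0.
\end{equation}
We write $\cS_U(t)=\cS(U(t))$, and call $\tau\in(0,T)$ \emph{regular} if $\cS_U$ is differentiable at $\tau$. Almost all times are regular.

\begin{Lemma}[\bf Upper bound]\label{Lup}
If $U$ is maximal and $\tau$ is regular, there is $A_0>0$ such that $\Phi_0(h)\le A_0h$ for all small $h$.
\end{Lemma}

\begin{proof}
Otherwise there are $h_n\to0$ and $0$-continuations $V^n$ whose defect exceeds $4^nh_n$ at some time $t_n\le\tau+h_n$. Heat $V^n$ at $t_n$ and continue by a free flow. By \eqref{heat}, the $0$-continuation $V=\sum_{n\ge1}2^{-n}V^n$ satisfies
\[
\cS(V(\tau+2h_n))\ge\cS_U(\tau)+\kappa2^nh_n.
\]
Its entropy rate at $\tau$ is infinite, so its concatenation with $U$ dominates $U$.
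\end{proof}

\begin{Lemma}[\bf Lower bound]\label{Llow}
Let $g>0$ and $g(0+)=0$. Suppose that
\[
\frac1h\int_{I_h}K\big(U(t),hg(h)\big)\dt>C_0\,g(2h)\quad\mbox{for }0<h\le h_0.
\]
Then $\Phi_0(h)\ge g(h)$ for $0<h\le h_0$.
\end{Lemma}

\begin{proof}
Fix $\delta>0$. The inequality $\Phi_\delta(h)+\delta>g(h)$ holds for all small $h$. By \eqref{usc}, it suffices to show that it passes from $h\le h_0$ to $2h$.

Choose a $\delta$-continuation whose defect at some time in $[\tau,\tau+h]$ is non-negative and larger than $g(h)-\delta$. Continue it from that time by a free flow up to $\tau+h$. On $I_h$ use Lemma \ref{Lvisc} with $a=g(h)$ and $\pi=0$. The result $V$ is a $\delta$-continuation, and so is $\frac12(U+V)$. Now \eqref{visc} with $Z=U$ gives $\Phi_\delta(2h)>g(2h)$.
\end{proof}

Let $U$ be maximal. Lemma \ref{Lup} gives $D(U(\tau))=0$ at every regular time. By strict convexity of $E$, the Young measure is a Dirac mass and $\fC=0$. This recovers \cite[Theorem 3.2]{FLY}.

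Suppose that \eqref{ons} fails on a set of positive measure. For every $N$, this set is covered by the sets
\[
G_{N,k}=\{t\mid K(U(t),h^2)\ge Nh\ \mbox{ for all }h\le1/k\},\qquad k=1,2,\dots
\]
Hence there is a regular $\tau$ which, for every integer $N$, is a density point of some $G_{N,k}$. Take $g(h)=Yh$ with $Y>A_0$, and take $N>4C_0\sqrt Y$. For small $h$,
\[
\frac1h\int_{I_h}K(U(t),Yh^2)\dt\ge\tfrac12N\sqrt Y\,h>C_0\,g(2h).
\]
Lemma \ref{Llow} now contradicts Lemma \ref{Lup}. This proves \eqref{ons}.

\subsection{Velocity increments}

The last claim of Theorem \ref{T1} follows from \eqref{incr} below with $b=h^2$ and $\ell=h^{3/2}$. We use standard properties of monotone maps, cf.\ Alberti and Ambrosio \cite{AA}. The constants depend on the bounds in the definition of non-degeneracy, and in \eqref{incr} also on $B$.

\begin{Lemma}\label{Lincr}
If $V$ is non-degenerate in $B(x,\rho)\subset\Omega$ and $\Delta(V,\vw)\le c\rho^d$, then
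\begin{equation}\label{sup}
|\vw(x)|\le C\big(1+\rho\mu(\vw)\big).
\end{equation}
If $V$ is non-degenerate in $3B\subset\Omega$ and $\ell$ is less than the radius of $B$, then
\begin{equation}\label{incr}
\omega_B(\vu,\ell)\le C\Big(\sqrt{K(V,b)}+\ell+\frac\ell bK(V,b)\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Write $\mu=\mu(\vw)$, $\Delta=\Delta(V,\vw)$ and $\vw(x)=|\vw(x)|\xi$ with $|\xi|=1$. The part of $B(x,\rho)$ where $|\vu-\vw|>1$ has measure at most $C\Delta$. So for small $c$ there is $y\in B(x+\rho\xi/2,\rho/4)$ with $|\vw(y)|\le C$. The inequality
\[
\vw(x)\cdot(y-x)\le\vw(y)\cdot(y-x)+\mu|y-x|^2
\]
gives \eqref{sup}.

For \eqref{incr} it suffices to prove $\omega_B(\vu,\ell)\le C(\sqrt\Delta+\ell(1+\mu))$. Since $\vu$ is bounded, we may assume that $\Delta$ is small. By \eqref{sup}, the map $\vv(x)=x+(\vw(x)+\mu x)/(1+\mu)$ is bounded on $2B$ by a fixed constant. As $\xi\cdot\Grad\vv\,\xi\ge|\xi|^2$, it is injective there, and all singular values of $\Grad\vv$ are at least one. Therefore
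\[
\int_{2B}|\Grad\vv|\dx\le C\int_{2B}|\det\Grad\vv|\dx=C|\vv(2B)|\le C.
\]
Thus $\|\Grad\vw\|_{L^1(2B)}\le C(1+\mu)$. Each increment of $\vu$ is at most a constant times its truncation at level one. The claim follows from the triangle inequality and $\int_{2B}\min\{|\vu-\vw|,1\}\dx\le C\sqrt\Delta$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{P2}

In this section $U$ is maximal, hence a weak solution, and $\tau$ is regular. The summable weights in Lemma \ref{Lup} detect only an infinite gain in the entropy rate. To detect a finite gain, we use one auxiliary flow of fixed weight at infinitely many scales. It runs on a defect borrowed from $U$.

\subsection{Borrowing the energy defect}

\begin{Definition}[\bf Reserve]
Let $a_h(t)\ge0$ and $\pi_h(t,x)\ge0$ be bounded functions that vanish for $t\notin I_h$. We call them a \emph{reserve} at $\tau$ if there are $\ep_h\to0$ and, for all small $h$, flows $L_h$ on $(\tau,T)$ starting from $U(\tau)$ such that:
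\begin{itemize}
\item $\fC\ge\pi_h\I$, $\ \fe\le\cE_0-a_h$ and $\ a_h+\intO{\pi_h}\le\ep_h$;
\item $L_h$ coincides with $U$ as a flow for $t<\tau+h/2$;
\item for $t>\tau+2h$, we have $\cV\ge(1-\ep_h)\delta_U$ and $\cS(L_h(t))\ge\cS_U(t)-\ep_h(t-\tau)$.
\end{itemize}
\end{Definition}

\begin{Proposition}\label{Pkey}
There is $A=A(\tau)$ such that, for every reserve and every $M\ge1$,
\begin{equation}\label{key}
\limsup_{h\to0}\frac1{h^2}\int_{I_h}\inf_{\vw\in\cW}\Big\{\Delta(U(t),\vw)+Mh\,\cD_t[a_h,\pi_h](\vw)\Big\}\dt\le A.
\end{equation}
\end{Proposition}

The point is that $A$ does not depend on $M$.

\begin{proof}
Define $A'$ by $\kappa A'=4\cS_U'(\tau)+4$, and put $A=3C_1A_0+4C_0A'$. Suppose that the quantity in \eqref{key} exceeds $A$ along a sequence $h_n\to0$. We write the index $n$ for $h_n$. By Lemma \ref{Lup} and \eqref{usc}, we may pass to a subsequence such that
\[
h_{n+1}\le h_n/8,\qquad\sum_n\ep_n\le1,\qquad\Phi_{\delta_n}(2h_n)\le3A_0h_n,\quad\mbox{where }\delta_n=M\sup_{k>n}\ep_k.
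\]

{\bf Step 1: The auxiliary flow.} Fix $N$. We construct a flow $X$ starting from $U(\tau)$ such that
\begin{gather}
\fC\ge-M\sum_{n\le N}\pi_n\I,\qquad\fe\le\cE_0+M\sum_{n\le N}a_n,\label{X1}\\
\cS(X(t))\ge\cS_U(\tau)+\kappa A'h_n\quad\mbox{for }t>\tau+2h_n,\ n\le N.\label{X2}
\end{gather}
Let $X=U$ up to $\tau+h_N$, and proceed with $n=N,\dots,1$. Suppose that $X$ is defined up to $\tau+h_n$, satisfies \eqref{X1} there, and has $\cE(X(\tau+h_n))\le\cE_0$. From the state $X(\tau+h_n)$ start two flows on $I_n$: a free flow $Z$, and the flow $V$ of Lemma \ref{Lvisc} for $(Ma_n,M\pi_n)$.

The flow $X$ followed by $Z$ is a $\delta_n$-continuation, and so is its average with $U$. Hence $\cG(U(t),Z(t))\le3A_0h_n$ on $I_n$. Lemma \ref{Ltri} and \eqref{visc} give
\[
Ah_n<3C_1A_0h_n+4C_0\sup_{t\in\Ov I_n}D\Big(\frac{Z(t)+V(t)}2\Big).
\]
Thus the defect of $\frac12(Z+V)$ exceeds $A'h_n$ at some $t_n\in\Ov I_n$. Let $X=\frac12(Z+V)$ up to $t_n$. Then heat it, and continue by a free flow up to $\tau+h_{n-1}$, or up to $T$ if $n=1$. This preserves \eqref{X1}, and \eqref{heat} gives \eqref{X2}.

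{\bf Step 2: The competitor.} Put $\lambda=1/(4M)$ and
\[
Y^N=U+\frac14\sum_{n\le N}(L_n-U)+\lambda(X-U),
\]
where the operations act on the pairs $(\cV,\fC)$. The intervals $[\tau+h_n/2,\tau+2h_n]$ are disjoint. So at any time the weight removed from $\delta_U$ is at most $\frac14+\frac14\sum\ep_n+\lambda<1$, and $Y^N$ is a flow. By \eqref{X1} and the first property of a reserve, it satisfies $\fC\ge0$ and $\fe\le\cE_0$.

Let $2h_n<t-\tau<4h_n$ and $n\le N$. Then $L_k(t)=U(t)$ for $k<n$, and \eqref{X2} gives
\[
\frac{\cS(Y^N(t))-\cS_U(t)}{t-\tau}\ge-\sum_{k\ge n}\ep_k+\lambda\Big(\frac{\kappa A'}4-\frac{\cS_U(t)-\cS_U(\tau)}{t-\tau}\Big)\ge\frac\lambda2
\]
for $n\ge n_0$, with $n_0$ independent of $N$. Let $N\to\infty$. Lemma \ref{Lcomp} yields a $0$-continuation that satisfies this bound for all $n\ge n_0$ and a.a.\ such $t$. Its entropy rate at $\tau$ is at least $\cS_U'(\tau)+\lambda/2$, which contradicts maximality.
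\end{proof}

\subsection{Postponing the entropy production}

Let $\beta$ be supported in a compact set in which $U$ is non-degenerate, and suppose that
\begin{equation}\label{beta}
0\le\beta\le S-\underline s\vr,\qquad\partial_t\beta+\Div(\beta\vu)\le\sigma.
\end{equation}
Put $P=p(\vr,S)-p(\vr,S-\beta)\ge c\beta$. Replacing the missing pressure by a concentration measure leaves the momentum equation unchanged. We obtain a flow with
\begin{equation}\label{post}
\cV=\delta_{(\vr,\vm,S-\beta)},\qquad\fC=P\I,\qquad\fe=\cE_0-(c_v-rd)\intO{P}\le\cE_0.
\end{equation}
Setting $\beta=0$ after a given time preserves \eqref{beta}, and the flow then returns to $U$.

\begin{Lemma}\label{Lres}
Under the hypotheses of Theorem {\rm\ref{T2}(a)}, for a.a.\ $\tau\in G_Q$ there is $c>0$ such that $a_h=ch\,\mathbf 1_{I_h}$, $\pi_h=0$ is a reserve.
\end{Lemma}

\begin{proof}
{\bf Step 1: Construction of $\beta$.} Cover $Q$ by countably many open cylinders $J\times B$ with $J\times2B\Subset Q$. For a.a.\ $\tau\in G_Q$, one of them has $\tau\in J$ and $\frac{\D}{\D t}\sigma((0,t)\times B)>0$ at $\tau$. The restriction $\sigma'$ of $\sigma$ to $[\tau+h/2,\tau+3h/4]\times B$ then has mass comparable to $h$.

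Split $\sigma'=\sum_i\sigma_i$ according to a spatial grid of size $h$. Let $Q_i=(\tau,\tau+3h)\times B_i$, where $B_i$ is a ball of radius $Ch$ around the $i$-th cube. Take $C$ so large that paths of speed $\|\vu\|_{L^\infty(Q)}$ starting near the cube stay well inside $B_i$. The function $\Lambda=S-\vr\operatorname{ess\,inf}_{Q_i}s$ is non-negative in $Q_i$ and satisfies $\partial_t\Lambda+\Div(\Lambda\vu)=\sigma$.

We regularize as in \cite[Section 8.1]{AGS}. For a space-time mollifier $\eta_\delta$, put
\[
\Lambda_\delta=\Lambda*\eta_\delta+\delta,\qquad\vu_\delta=\frac{(\Lambda\vu)*\eta_\delta}{\Lambda_\delta}.
\]
Solve $\partial_t\beta_\delta+\Div(\beta_\delta\vu_\delta)=\sigma_i*\eta_\delta$ with zero data at $\tau+h/4$. The function $\Lambda_\delta$ solves the same equation with a larger source, so $0\le\beta_\delta/\Lambda_\delta\le1$. These ratios converge weakly-(*) along a subsequence, while $\Lambda_\delta$ and $\Lambda_\delta\vu_\delta$ converge strongly. In the limit we get $0\le\beta_i\le\Lambda$, supported in $B_i$, with $\partial_t\beta_i+\Div(\beta_i\vu)=\sigma_i$.

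The balls $B_i$ have bounded overlap. For a small constant $c$, the function $\beta=c\sum_i\beta_i$, set to zero after $\tau+2h$, therefore satisfies \eqref{beta}. Its integral $m_h=\intO{\beta(t)}$ is constant for $3h/4<t-\tau<2h$ and is comparable to $h$.

If $\gamma<1+2/d$, then $c_v>rd$, and the flow \eqref{post} proves the lemma.

{\bf Step 2: Continuous solutions.} If $U$ is continuous in $Q$, then $\|\beta\|_{L^\infty}\to0$, since the oscillation of $s$ on $Q_i$ tends to zero. Put $\ep=(\|\beta\|_{L^\infty}+h)^{1/2}$ and $\vt_*=\min_{\Ov B}\vt(\tau,\cdot)$. Follow \eqref{post} up to $\tau+h$, and write the state reached as
\[
(1-\ep)U(\tau+h)+\ep Z_0,\qquad Z_0=U(\tau+h)-\big(0,0,\beta(\tau+h)/\ep\big).
\]
Since $\beta/\ep\to0$ uniformly and $s\ge\underline s+1$, $Z_0$ is a state. As $\partial_SE=\vt$,
\[
\cE(Z_0)\le\cE_0-D_h,\qquad\mbox{where }D_h=(\vt_*-o(1))\,m_h/\ep\to0.
\]
Let $Z$ be a free flow from $Z_0$, and put $L_h=(1-\ep)U+\ep Z$ for $t>\tau+h$. On $I_h$ its energy is at most $\cE_0-\ep D_h\le\cE_0-ch$.

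It remains to restore the entropy. As $h\to0$, each weak limit point of $Z(\tau+2h)$ has the form $(\vr(\tau),\vm(\tau),S')$ with $S'\ge S(\tau)$. Its energy is at most $\cE_0=\cE(U(\tau))$, so $S'=S(\tau)$. It follows that $\cG(Z(\tau+2h),U(\tau))\to0$. By strict convexity, $Z(\tau+2h)\to U(\tau)$ in measure on $B$.

Given $\eta>0$, the state $Z(\tau+2h)$ thus has $\vr\ge c$ and $\vt\le\vt_*+\eta$ on a set of measure at least $c(\eta)$. Raise the temperature on this set by the constant that adds the energy $D_h$. For small $h$ this adds at least $D_h/(\vt_*+2\eta)$ to the entropy. Continue $Z$ by a free flow, and let $\eta\to0$ slowly with $h$. For $t>\tau+2h$ we obtain
\[
\cS(L_h(t))\ge(1-\ep)\cS_U(t)+\ep\cS_U(\tau)-o(h).
\]
Since $\cS_U(t)-\cS_U(\tau)\le C(t-\tau)$, this gives the last property of a reserve.
\end{proof}

\noindent{\bf Proof of (a).} Lemma \ref{Lres} and Proposition \ref{Pkey} show that, for a.a.\ $\tau\in G_Q$,
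\[
\limsup_{h\to0}\frac1{h^2}\int_{I_h}K(U(t),Mh^2)\dt\le A(\tau)\quad\mbox{for every }M>0.
\]
Let $H_j\to0$, $h_j=H_j/\sqrt M$ and $f_j(t)=\min\{1,K(U(t),H_j^2)/H_j\}$. Then
\[
\phi_M(\tau)\equiv\limsup_{j\to\infty}\frac1{h_j}\int_{\tau+h_j}^{\tau+2h_j}f_j\dt\le\min\Big\{1,\frac{A(\tau)}{\sqrt M}\Big\}.
\]
Translations of $\mathbf 1_{G_Q}$ are continuous in $L^1$, so Fatou's lemma gives $\limsup_j\int_{G_Q}f_j\le\int_{G_Q}\phi_M$. Letting $M\to\infty$ proves (a).

\subsection{Solutions with critical regularity}

\begin{Lemma}\label{Lons}
Let $U\in L^3(0,T;B^{1/3}_{q,\infty}(\Omega))$, $q>3$, be any weak solution that is non-degenerate in $(0,T)\times\Omega$. Suppose that $\ell^{-1/3}\omega_B(\vu(\cdot),\ell)\to0$ in measure on $G\subset(0,T)$ whenever $3B\subset\Omega$. Then $\cS_U$ is absolutely continuous, and $\cS_U'=0$ a.e.\ on $G$.
\end{Lemma}

\begin{proof}
We use the commutator argument of \cite{CET,DE}. Let $\|U(t)\|$ denote the Besov norm, and let $U_\ell=U*\eta_\ell$ be a mollification in space. Let $\hat\vu$, $\hat s$ and $\hat\vt$ be the velocity, specific entropy and temperature of $U_\ell$. The commutator $R=F(U)_\ell-F(U_\ell)$ has no density component. Its other components are
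\begin{align*}
R^m(x)&=\int\eta_\ell(x-y)\vr(y)\big(\vu(y)-\hat\vu(x)\big)^{\otimes2}\,\D y+\big(p_\ell-p(U_\ell)\big)\I,\\
R^S(x)&=\int\eta_\ell(x-y)\vr(y)\big(s(y)-\hat s(x)\big)\big(\vu(y)-\hat\vu(x)\big)\,\D y.
\end{align*}
Also $\vr_\ell\Grad\hat\vu(x)=\int\vr(y)(\vu(y)-\hat\vu(x))\otimes\nabla\eta_\ell(x-y)\,\D y$. The function $U_\ell$ has bounded variation in time, and $\partial_SE\ge c$. With $\bm q(U)=(E+p)\vu$, the chain rule gives
\[
\partial_tE(U_\ell)+\Div\big(\bm q(U_\ell)+E'(U_\ell)\cdot R\big)\ge c\sigma_\ell+\Grad\hat\vu:R^m+\Grad\hat\vt\cdot R^S.
\]
Each of the last two terms is $1/\ell$ times a product of three increments, one of which is an increment of $\vu$. So its spatial $L^1$ norm is at most $C\|U(t)\|^3$. On compact subsets of $\Omega$ this norm tends to zero in measure on $G$, by interpolating the velocity increment between $L^1$ and $L^q$. Let $0\le\psi\in C^1_c(0,T)$ and $\chi\in C^1_c(\Omega)$, $0\le\chi\le1$. In the limit,
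\begin{equation}\label{flux}
c\int\psi\chi\,\D\sigma\le-\int_0^T\intO{\big(E\chi\psi'+\psi\,\bm q(U)\cdot\Grad\chi\big)}\dt+C\int_{(0,T)\setminus G}\psi\|U\|^3\dt.
\end{equation}

Take $\chi=\chi_\delta$, a function of ${\rm dist}(x,\partial\Omega)/\delta$ that equals one outside a layer of width $\delta$. Since $1/3>1/q$, the traces of $\vm(t)$ on surfaces parallel to $\partial\Omega$ are bounded in $L^1$ by $C\|U(t)\|$, and they converge in $L^1$ to the boundary trace. Testing the equation of continuity with $\varphi(1-\chi_\delta)$ shows that the normal component of this trace vanishes. Hence $\vm\cdot\Grad\chi_\delta\to0$ in $L^1((0,T)\times\Omega)$.

Both $\bm q(U)$ and $S\vu$ are bounded multiples of $\vm$, and the total energy is constant. So \eqref{flux} becomes $c\,\D\cS_U\le C\|U\|^3\mathbf 1_{(0,T)\setminus G}\dt$. There is no jump at $t=0$, because $\cE(U(0+))\le\cE_0$.
\end{proof}

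\noindent{\bf Proof of (b).} By (a) and \eqref{incr}, Lemma \ref{Lons} applies with $G=G_Q$. The last paragraph of its proof also shows that $\sigma$ does not charge $\partial\Omega$. Hence $\cS_U'=0$ a.e.\ outside $G_Q$ as well. Thus $\cS_U$ is constant and $\sigma=0$.

\subsection{Shocks}

\noindent{\bf Proof of (c).} By (a), there is a sequence $h_j\to0$ such that, for a.a.\ $t\in G_Q$, some fields $\vw_j$ satisfy $\Delta(U(t),\vw_j)=o(h_j)$ and $h_j\mu(\vw_j)\to0$. Let $\eta>0$, and let $\bm e_i$ be a coordinate vector. Locally in $Q$, the set
\[
\{x\mid u_i(t,x+h_j\bm e_i)-u_i(t,x)<-\eta\}
\]
then has measure $o(h_j)$. By Fatou's lemma, $u_i(t,\cdot)$ has no downward jump on almost any line parallel to $\bm e_i$.

Let $\Gamma$ be the jump set of $U$ in $Q$, with normal $(\nu_t,\nu_x)$. The slicing theorem for BV functions \cite[Theorem 3.108]{AFP} now gives $(\vu^+-\vu^-)\cdot\nu_x\ge0$ at $\mathcal H^d$-a.a.\ points of $\Gamma$ with $t\in G_Q$.

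On the other hand, the entropy production of a bounded BV solution is absolutely continuous with respect to $\mathcal H^d$ restricted to $\Gamma$, see \cite[Chapter 1]{DafB}. By the Rankine--Hugoniot relations for a polytropic gas, it is carried by the points where $(\vu^+-\vu^-)\cdot\nu_x<0$. There $\nu_x\ne0$. By the coarea formula, the time marginal of $\sigma|_Q$ is absolutely continuous, and so it is carried by $G_Q$. The two sign conditions force $\sigma(Q)=0$.

\medskip
\noindent{\bf Proof of (d).} Suppose that $U$ contains a shock front, at a point with $x'=0$. We work in a small neighbourhood of this point, and choose a regular time $\tau$ close to its time coordinate. Put
\[
\Gamma_h=\big\{0<y<c(t-\tau-h/2),\ |x'|<2\rho-C(t-\tau),\ t<\tau+2h\big\},\qquad\beta=c\vr\mathbf 1_{\Gamma_h}.
\]
Here $c$ and $\rho$ are small and $C$ is large. We have $(\partial_t+\vu\cdot\Grad)y>c$, so the fluid enters $\Gamma_h$ only through the front. On the front, $\partial_t\beta+\Div(\beta\vu)$ is $c$ times the mass flux, whereas $\sigma$ is $s^+-s^->c$ times the mass flux. Thus \eqref{beta} holds. By \eqref{post}, $a_h=0$ and $\pi_h=c'\mathbf 1_{\Gamma_h}\mathbf 1_{I_h}$ form a reserve.

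All constants below are independent of $M$ and $h$. By Proposition \ref{Pkey}, for each $M$ and all small $h$ there are $t\in I_h$ and $\vw\in\cW$ such that, with $\mu=\mu(\vw)$,
\begin{equation}\label{slab}
\Delta(U(t),\vw)\le2Ah,\qquad\int_\Sigma(d\mu+\Div\vw)\dx\le\frac CM,
\end{equation}
where $\Sigma=\{0<y<ch/2,\ |x'|<\rho\}$. By \eqref{sup}, applied on balls of radius $Ch^{1/d}$, we have $|\vw|\le C(1+\mu h^{1/d})$ on $\Sigma$.

Choose smooth $f$ and $\chi$ such that $\zeta=f(y/h)\chi(x')$ satisfies $0\le\zeta\le\mathbf 1_\Sigma$ and $\intO{\zeta}\ge c''h$. The field $\vv=\partial_2\phi\,\bm e_1+\bm e_2$ satisfies $\vv\cdot\Grad y=0$. Hence $\Div(\zeta\vv\otimes\vv)$ is bounded uniformly in $h$. The symmetric part of $\Grad\vw+\mu\I$ is positive semi-definite, so
\[
\mu|\vv|^2+\vv\cdot\Grad\vw\,\vv\le|\vv|^2(d\mu+\Div\vw).
\]
Multiplying by $\zeta$ and integrating by parts, we get $\mu h\le C/M+Ch(1+\mu h^{1/d})$. Therefore $\mu h\le C/M$ for small $h$.

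Let $\ell=\sqrt M\,h$. For $-\ell<y<0$ and $|x'|<\rho$, we have
\[
u_1(x)-u_1(x+\ell\bm e_1)\ge c,\qquad w_1(x)-w_1(x+\ell\bm e_1)\le\mu\ell\le C/\sqrt M.
\]
For large $M$ this gives $\Delta(U(t),\vw)\ge c\sqrt M\,h$, which contradicts \eqref{slab}. Theorem \ref{T2} is proved.

\section{Proof of Theorem \ref{T3}}\label{P3}

\subsection{Maximality}

By Lemma \ref{Lons} with $G=(0,T)$, we have $\sigma=0$. Let $V$ be a DMV solution with $V(\tau)=U(\tau)$. We must show that
\begin{equation}\label{goal}
\cS(V(\tau+h))-\cS(V(\tau))=o(h).
\end{equation}

{\bf Step 1: A smooth approximate solution.} Put $\ell=h^{3/2}$. Let $\omega=o(\ell^{1/3})$ bound the spatial oscillation of $U$ over distances $C\ell$. Extend $\vn$ smoothly, as $-\Grad{\rm dist}(\cdot,\partial\Omega)$ near the boundary. The function $\hat U(t,x)=U_\ell(t,x-2\ell\vn(x))$ is defined on $\Ov\Omega$ and is $C^1$ in $(t,x)$. Since $|\Grad(F(U)_\ell-F(U_\ell))|\le C\omega^2/\ell$, we have
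\[
|\hat U-U|\le C\omega,\qquad|\nabla_{t,x}\hat U|\le C\omega/\ell,\qquad|\partial_t\hat U+\Div F(\hat U)|\le C(\omega^2/\ell+\omega).
\]
Within distance $\ell$ of the boundary, $|\hat\vm\cdot\vn|\le C\omega$. Subtract $\zeta(\hat\vm\cdot\vn)\vn$ from $\hat\vm$, where $\zeta$ is a cut-off for this layer with $\zeta=1$ on $\partial\Omega$. The resulting function $\tilde U$ satisfies the boundary condition and the first two bounds above. With $f=\partial_t\tilde U+\Div F(\tilde U)$, we get
\begin{equation}\label{res}
\|\Grad\tilde U\|_{L^\infty}+\|f\|_{L^\infty}\le\frac Ch,\qquad\|f(t)\|_{L^2}^2\le C\Big(\frac{\omega^4}{\ell^2}+\frac{\omega^2}\ell\Big)=o\Big(\frac1h\Big).
\end{equation}

{\bf Step 2: Relative energy.} Let $W=E'(\tilde U)$. Its last two components are $\tilde\vu$ and $\tilde\vt\ge c$. Write $E(Z|\tilde U)$ and $F(Z|\tilde U)$ for the remainders in the first order Taylor expansions at $\tilde U$. For all $Z\in\cO$,
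\begin{equation}\label{coer}
|F(Z|\tilde U)|\le CE(Z|\tilde U),\qquad|Z-\tilde U|\le C\big(E(Z|\tilde U)^{1/2}+E(Z|\tilde U)\big).
\end{equation}
Near $\tilde U$ this is Taylor's formula. Away from $\tilde U$, convexity gives $E(Z|\tilde U)\ge c(1+|Z|+E(Z))$, and we use \eqref{growth}. Put
\[
\mathcal R(t)=\cE_0-\intO{\big(E(\tilde U)+W\cdot(V-\tilde U)\big)}\ge0.
\]
Then $\mathcal R(\tau)\le C\omega^2=o(h)$. For a.a.\ $t$ we have $\mathcal R\ge\intO{\langle\cV;E(\cdot|\tilde U)\rangle}+r\tr\fC(\Ov\Omega)$.

We test \eqref{weak} with $W-(0,0,c)$ and use two identities. The matrices $E''F_i'$ are symmetric, so $\partial_tW=E''(\tilde U)f-\sum_iF_i'(\tilde U)^{T}\partial_iW$. Also $\Grad W:F(\tilde U)=\Div(\tilde p\tilde\vu)$, which has integral zero. We obtain
\[
\Big[\mathcal R+c\,\cS(V)\Big]_\tau^t\le-\int_\tau^t\bigg[\intO{\Big(E''(\tilde U)f\cdot(V-\tilde U)+\Grad W:\langle\cV;F(\cdot|\tilde U)\rangle\Big)}+\int_{\Ov\Omega}\Grad\tilde\vu:\D\fC\bigg]\D t'.
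\]
By \eqref{res} and \eqref{coer}, the right side is at most $C\int_\tau^t(\mathcal R/h+h\|f\|_{L^2}^2)\,\D t'$. Gronwall's lemma on $[\tau,\tau+h]$ gives \eqref{goal}.

\subsection{Stationary vortices}

Let $\Omega$ be the unit ball and $z=(x_1^2+x_2^2)^{1/2}$. Take $\chi\in C_c^\infty(0,1)$ with $\chi=1$ on $[\frac14,\frac34]$. Define $U^\alpha$ by
\[
v(z)=\chi(z)\sum_{j\ge1}2^{-j\alpha}\cos(2^jz),\qquad\vr=1,\qquad\vu=\frac{v(z)}z(x_1\bm e_2-x_2\bm e_1),\qquad p=1+\int_0^z\frac{v^2(z')}{z'}\,\D z'.
\]
This is a stationary weak solution of class $C^\alpha$ with $\sigma=0$.

Choose a ball with $3B\subset\Omega\cap\{\frac14<z<\frac34\}$, and $\varphi\in C_c^\infty(\frac12B)$ with integral one. For $\ell=2^{-j}$, integration by parts in each term of the series gives
\[
\intO{v(z)\cos(z/\ell)\varphi}=\tfrac12\ell^\alpha+O(\ell).
\]
Now write $\vu=(\vu-\vu_\ell)+\vu_\ell$ and integrate by parts in the second term. This bounds the same integral by $C(\omega_B(\vu,\ell)+\ell)$. Hence $\omega_B(\vu,\ell)\ge c\ell^\alpha$ for all small $\ell$.

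For $\alpha<1/3$, Theorem \ref{T1} shows that $U^\alpha$ is not maximal. For $\alpha>1/3$ it is maximal by the first part.

\section{Proof of Theorem \ref{T4}}\label{P4}

Here $r=1/2$. Let $V=(\cV,\fC)$ be a DMV solution, and put $\ep=T/n$ and $t_k=k\ep$.

{\bf Step 1: Averaging in time.} For $k\ge1$, let $(\cV^k,\fC^k)$ be the average of $(\cV,\fC)$ over $(t_{k-1},t_k)$. Put $(\cV^0,\fC^0)=(\delta_{U_0},0)$. Assign these values to the times $t_k$ and interpolate linearly.

Fix a test function $W$. Let $f(t)$ be the sum of the flux terms in \eqref{weak}, extended by zero to $t<0$. On $(t_k,t_{k+1})$, the slope of the interpolant of $\intO{V\cdot W}$ is at least
\[
\ep^{-2}\int_{t_k}^{t_{k+1}}\int_{t-\ep}^tf(t')\,\D t'\dt,
\]
with equality if $\theta=0$. This piecewise constant function and the interpolated flux both converge to $f$ in $L^1(0,T)$. So the interpolant is consistent, and it remains to replace it by a function.

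{\bf Step 2: Realization at the times $t_k$.} Put $U^0=U_0$. For $k\ge1$, partition $\Ov\Omega$ into cells of positive measure and small diameter. On each cell, the mean of $(Z,F(Z),E(Z))$ with respect to $\cV^k_x(\D Z)\dx$ lies in the convex hull of the values of this map. By Carath\'eodory's theorem, it equals the mean taken over a piecewise constant state.

Write the $\fC^k$-measure of the cell as $\sum_i\lambda_i\xi_i\otimes\xi_i$ with $|\xi_i|=1$. On disjoint subsets of measure $\lambda_i/L^2$, replace the state by $(1,L\xi_i,\underline s)$. As $L\to\infty$, this adds the required stress and the energy $\frac12\sum_i\lambda_i$. The other moments are unchanged in the limit.

In this way we obtain a state $U^k$ whose energy is within $\ep$ of that of $(\cV^k,\fC^k)$. When tested with $\varphi\in C^1$, $U^k$ and $F(U^k)$ reproduce the expected value and the total flux up to an error $\ep^2\|\varphi\|_{C^1}$.

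{\bf Step 3: Interpolation.} Let $t=t_k+\lambda\ep$ with $0\le\lambda<1$. Put $U_\ep(t,x)=U^{k+1}(x)$ if the fractional part of $jx_1$ is less than $\lambda$, and $U_\ep(t,x)=U^k(x)$ otherwise. For $g\in L^1(\Omega)$, extended by zero,
\[
\frac{\D}{\D\lambda}\int_{\{jx_1-\lfloor jx_1\rfloor<\lambda\}}g\dx=\frac1j\sum_{i\in\mathbb Z}\int g\Big(\frac{i+\lambda}j,x'\Big)\D x'\to\intO{g}\quad\mbox{in }L^1(0,1)
\]
as $j\to\infty$. These operators have norm at most one, so the convergence is uniform on compact subsets of $L^1(\Omega)$.

We apply this to the differences of $U^k$, $F(U^k)$ and $E(U^k)$, multiplied by functions in the unit ball of $C^1$. For large $j$, the function $U_\ep$ reproduces the linear interpolation up to an error $\ep$, including the time derivative in $L^1(0,T)$. Thus $U_\ep$ is a consistent approximation, $U_\ep\to V$ weakly, and
\begin{equation}\label{enconv}
\int_0^T\cE(U_\ep)\dt\to\int_0^T\fe\dt.
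\end{equation}
The relation $\prec_{\rm D}$ involves only expected values, so the two notions of maximality coincide. Part (a) now follows from Theorem \ref{T2}(d).

{\bf Step 4: Proof of (b).} The solution $U^\alpha$ is maximal by Theorem \ref{T3}. Taking $\ell=b^{1/(1+\alpha)}$ in \eqref{incr} gives $K(U^\alpha,b)\ge cb^{2\alpha/(1+\alpha)}$ for small $b$. This exponent is less than one. So Lemma \ref{Llow} applies at $\tau=0$ with $g(h)=c'h^{2\alpha/(1-\alpha)}$ and $c'$ small. We obtain a DMV solution $V$ with a positive defect at some time. After continuing it by a free flow, we have $V(t)\ne U^\alpha$ at all later times.

Apply Steps 1--3 to $\frac12(U^\alpha+V)$. By strict convexity, the limit in \eqref{enconv} exceeds $\int_0^T\cE(\frac12(U^\alpha+V))\dt$. If the approximation generated a Dirac mass and no concentration, the two numbers would agree, because $E\le C\tr\mathbb T$. Hence the approximation is oscillatory.

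\section{Conclusion}\label{C}

Among DMV solutions, Dafermos' criterion accepts every vacuum-free weak solution with H\"older exponent above $1/3$. It rejects solutions that are rougher than this at all small scales, in the sense that \eqref{ons} fails. It also rejects the two usual sources of entropy, namely shocks and anomalous dissipation in the critical classes of Theorem \ref{T2}. This suggests the following statement, which we have not been able to prove in full.

\medskip
\noindent{\bf Conjecture.} {\it The total entropy of every maximal DMV solution has zero derivative at almost every time.}
\medskip

Theorem \ref{T2}(a) controls only the compressive part of the velocity gradient, whereas the energy flux involves increments of all the variables. The regularity hypotheses in parts (b) and (c) serve to close this gap. Our results also do not decide whether a solution with a vortex sheet and no entropy production can be maximal.

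\end{document}
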